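\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{The}{Theorem}[section]
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Defs}[The]{Definitions}
\newtheorem{Ex}[The]{Example}
\newtheorem{Nots}[The]{Notations}
\theoremstyle{remark}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\om}{\varpi}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\proj}{\operatorname{pr}}
\newcommand{\dn}{\triangleleft}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Squarefree SMT for Richardson varieties]{Squarefree Standard Monomial Theory for Richardson varieties and their desingularizations}
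\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a Richardson variety, a Bott-Samelson variety or a desingularized Richardson variety of a group of type $A$, $B$, $C$, $D$, $G_2$ or $E_6$. For any line bundle on $Y$ given by dominant weights, we show that the ring of sections has a squarefree initial ideal, so that it has a basis made of the monomials supported on the faces of a simplicial complex. In types $F_4$, $E_7$ and $E_8$, the same holds for line bundles that avoid six fundamental weights. The complex is obtained by \emph{folding} Lakshmibai-Seshadri paths. The construction also gives regular unimodular flag triangulations of the lecture hall simplices whose consecutive entries differ by at most one.
\end{abstract}

\maketitle

\section*{Introduction}

In Hodge's basis of the coordinate ring of a Grassmannian \cite{Ho}, whether a monomial is standard depends only on the \emph{set} of Pl\"ucker coordinates occurring in it. Standard monomials are thus governed by a simplicial complex. In the language of Gr\"obner bases, the Pl\"ucker ideal has a squarefree initial ideal, and the Grassmannian degenerates, inside its own projective space, to a reduced union of coordinate subspaces. Such a degeneration loses remarkably little: it preserves depth, regularity, and the Hilbert functions of local cohomology \cite{CV}. Standard Monomial Theory (SMT) keeps this feature for minuscule weights \cite{Se}, but Littelmann's general theory \cite{L} does not. There the generators are indexed by Lakshmibai-Seshadri (LS) paths, and the square of a generator is not standard as soon as its path has two directions. The corresponding initial ideal is then not radical, while Chiriv\`i's reduced degeneration \cite{Ch} has toric components that are not linear.

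SMT extends to Richardson varieties \cite{LL,BL}, to Bott-Samelson varieties \cite{LM,LLM2} and, for $GL(n)$, to the desingularizations of Richardson varieties studied by Balan \cite{Ba}, which belong to the family of brick manifolds \cite{E}. The purpose of this paper is to give these varieties an SMT governed by a simplicial complex, as Hodge's is. For a Schubert variety and a sufficiently divisible power of a line bundle, a squarefree initial ideal can be obtained from a toric degeneration \cite{Ca} and the theorem of Knudsen, Mumford and Waterman \cite{KKMS}. The difficulty is to work with the given line bundle.

Let $G$ be a simply connected semisimple group over an algebraically closed field $k$ of any characteristic. Let $B,B^-$ be opposite Borel subgroups and $W$ the Weyl group. Write $X_w$ and $X^v$ for the Schubert and opposite Schubert varieties in $G/B$, and $X_w^v=X_w\cap X^v$. A word $\bi=i_1\dots i_r$ defines a Bott-Samelson variety $Z_\bi$, with projections $\proj_j:Z_\bi\to G/B$. We set
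\[
Y_\bi^v=\proj_r^{-1}(X^v),\qquad L=\proj_1^*L_{\lambda_1}\otimes\dots\otimes\proj_r^*L_{\lambda_r},
\]
where $\lambda_1,\dots,\lambda_r$ are dominant weights, and we assume that $Y_\bi^v$ is not empty. For $v=e$ this is $Z_\bi$, and for $v=w_0$ it is the variety $\Gamma_\bi$ of \cite{Ba}.

Call a fundamental weight $\om$ \emph{large} if $\langle\om,\beta^\vee\rangle\ge4$ for some root $\beta$. In Bourbaki's numbering, the large weights are the following six:
\[
\om_2\ \text{in type }F_4,\qquad \om_4\ \text{in type }E_7,\qquad \om_3,\om_4,\om_5,\om_6\ \text{in type }E_8.
\]

\begin{The}\label{main}
Assume that no $\lambda_j$ involves a large fundamental weight. Then the ring $\bigoplus_{N\ge0}H^0(Y_\bi^v,L^N)$ is generated in degree one. There are a basis $(p_T)$ of $H^0(Y_\bi^v,L)$ and a simplicial complex $\Delta$ on its index set such that
\begin{enumerate}
\item the monomials in the $p_T$ whose set of factors is a face of $\Delta$ form a basis of this ring;
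\item for a suitable monomial order, the initial ideal of the relations among the $p_T$ is the Stanley-Reisner ideal of $\Delta$.
\end{enumerate}
The same holds for a Richardson variety in any $G/P$ and a line bundle $L_\lambda$, with $\lambda$ dominant and involving no large weight. If $P$ is maximal, the initial ideal is moreover quadratic.
\end{The}

The hypothesis is empty in types $A$, $B$, $C$, $D$, $G_2$ and $E_6$. I have not been able to treat the six large weights; Remark~\ref{limits} shows where the method stops.

The proof has three steps.
\begin{enumerate}
\item LS paths are attached to a poset whose relations carry integers, called bonds. We replace this poset by a poset of triples that has the same paths but smaller bonds (Proposition~\ref{fold}). Repeating the operation gives a new rule for writing a path of degree $N$ as a sum of $N$ paths of degree one. Unlike the usual rule, it allows any path to be repeated.
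\item Using the filtration of Littelmann and Seshadri \cite{LSe}, we obtain a basis of $H^0(Y_\bi^v,L^N)$ indexed by \emph{admissible} sequences of paths. Admissibility depends only on the supports of the paths (Theorem~\ref{basis}). This step needs no restriction on the weights.
\item We factor each admissible sequence by the rule of step (1), and show that the resulting monomials are those outside an initial ideal.
\end{enumerate}

Step (1) is the new ingredient. For bonds at most $2$, which is all that the classical groups require, it reduces to Segal's edgewise subdivision \cite{Sg}. When all bonds are equal to $3$, the poset of triples is a zig-zag poset of the kind used by Constantinescu for Veronese rings \cite{Co}. What has to be arranged is that the subdivision made for one bond respects the lattice defined by a different, neighbouring bond.

For a totally ordered set, step (1) concerns the lecture hall simplices
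\[
P_s=\{x\in\mathbf{R}^n\mid 0\le x_1/s_1\le\dots\le x_n/s_n\le1\},\qquad s\in\Z_{>0}^n.
\]
Hibi, Olsen and Tsuchiya conjectured that they all have unimodular triangulations \cite{HOT}. Br\"and\'en and Solus constructed regular unimodular flag triangulations when $0\le s_{i+1}-s_i\le1$ \cite{BS}. Corollary~\ref{lecture} does so when $|s_{i+1}-s_i|\le1$.

The paper is arranged as follows. Section~\ref{sec-geom} introduces the varieties $Y_\bi^v$ and the transversality properties that we need. Section~\ref{sec-LS} recalls the SMT of $G/B$. Folding is carried out in Section~\ref{sec-fold}, admissible tableaux are studied in Section~\ref{sec-adm}, and Theorem~\ref{main} is proved in Section~\ref{sec-init}.

\section{Desingularized Richardson varieties}\label{sec-geom}

Let $s_i$ be a simple reflection and $P_i\supset B$ the corresponding minimal parabolic subgroup. We write $w*s_i=\max(w,ws_i)$. This operation preserves the Bruhat order. Intersections and inverse images are taken scheme-theoretically. We use two known facts.
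\begin{itemize}
\item If $X\subset G/P_i$ is the image of $X_w$, then the derived direct image of $\OO_{X_w}$ is $\OO_X$ \cite[Theorem~3.3.4]{BK}.
\item The scheme $X_w^v$ is empty unless $v\le w$. In that case it is reduced and irreducible, and $H^i(X_w^v,\OO)=0$ for $i>0$ \cite{BL}.
\end{itemize}

\begin{Def}
Fix $\bi=i_1\dots i_r$ and $v\in W$. For $0\le j\le r$, let $Y_j$ be the variety of sequences $(F_j,\dots,F_r)$ in $G/B$ such that $F_r\in X^v$ and, for each $l>j$, the points $F_{l-1}$ and $F_l$ have the same image in $G/P_{i_l}$. Let $\proj_l$ send such a sequence to $F_l$, and set
\[
Y_j(w)=\proj_j^{-1}(X_w)\subset Y_j.
\]
\end{Def}

Thus $Y_j$ is an iterated $\PP^1$-bundle over $X^v$, on which $B^-$ acts. We have $Y_0(e)=Y_\bi^v$ and $Y_r(w)=X_w^v$. The next statement is a standard transversality argument (compare \cite{Br,BL}).

\begin{Prop}\label{transversal}
Let $w\in W$.
\begin{enumerate}
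\item The derived pull-back of $\OO_{X_w}$ by $\proj_j:Y_j\to G/B$ is $\OO_{Y_j(w)}$.
\item For $j<r$, forgetting $F_j$ defines a morphism $f:Y_j(w)\to Y_{j+1}(w*s_{i_{j+1}})$ with $Rf_*\OO=\OO$.
\end{enumerate}
\end{Prop}

\begin{proof}
Consider $\mu_j:B\times Y_j\to G/B$, $(b,y)\mapsto b\proj_j(y)$. The same formula defines a morphism on $G\times Y_j$, which is flat by generic flatness and homogeneity. Compose the latter with the smooth morphism $B\times B^-\times Y_j\to G\times Y_j$ given by multiplication. The result is flat, and equals $\mu_j$ composed with the faithfully flat morphism $(b,b',y)\mapsto(b,b'y)$. Hence $\mu_j$ is flat.

If $X\to G/B$ is any $B$-equivariant morphism, then $(x,b,y)\mapsto(b,b^{-1}x,y)$ is an isomorphism
\begin{equation}\label{product}
X\times_{G/B}(B\times Y_j)\simeq B\times(X\times_{G/B}Y_j).
\end{equation}
For $X=X_w$, this says that $\mu_j^*\OO_{X_w}=\OO_{B\times Y_j(w)}$. This sheaf is flat over $B$, so its derived restriction to $\{1\}\times Y_j$ is $\OO_{Y_j(w)}$. This proves (1).

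For (2), put $i=i_{j+1}$ and $X=X_w\times_{G/P_i}G/B$, mapped to $G/B$ by the second projection. By the first fact above and flat base change, the derived direct image of $\OO_X$ is $\OO_{X_{w*s_i}}$. Moreover $X\times_{G/B}Y_{j+1}=Y_j(w)$. Flat base change along $\mu_{j+1}$ and (\ref{product}) give the assertion for $\operatorname{id}_B\times f$, hence for $f$.
\end{proof}

\begin{Rem}\label{richardson}
If $\bi$ is a reduced word for $w$, then $r$ applications of (2) show that $(X_w^v,L_\lambda)$ and $(Y_\bi^v,\proj_r^*L_\lambda)$ have the same ring of sections. A Richardson variety in $G/P$ has the same ring of sections as its inverse image in $G/B$. The latter is some $X_w^v$, with $w$ maximal and $v$ minimal in their cosets. So the rings of sections of all Richardson varieties are among those of the $Y_\bi^v$.
\end{Rem}

\section{Background on LS paths and path vectors}\label{sec-LS}

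\begin{Defs}
A \emph{poset with bonds} \cite{Ch} is a finite poset $\Omega$ with a positive integer $b(x,y)$ for each relation $x<y$, such that
\[
b(x,z)=\gcd\bigl(b(x,y),b(y,z)\bigr)\qquad\text{for }x<y<z.
\]
We put $b(x,x)=0$. Let $(e_x)$ be the standard basis of $\Q^\Omega$. For a chain $C=\{c_0<\dots<c_n\}$, let $\Lambda_C$ be the lattice with basis
\[
e_{c_0},\qquad \frac{e_{c_i}-e_{c_{i-1}}}{b(c_{i-1},c_i)}\quad(1\le i\le n).
\]
A \emph{path} is a vector $a\in\Q_{\ge0}^\Omega$ that lies in $\Lambda_C$ for some chain $C$. Its \emph{degree} is the sum of its coordinates. The set of paths of degree $N$ is denoted by $\LS_N(\Omega)$.
\end{Defs}

Explicitly, $a\in\Q^C$ belongs to $\Lambda_C$ if and only if the sum of its coordinates is an integer and
\[
b(c_{i-1},c_i)\bigl(a(c_0)+\dots+a(c_{i-1})\bigr)\in\Z\qquad(1\le i\le n).
\]
The gcd condition then gives $\Lambda_C\cap\Q^{C'}=\Lambda_{C'}$ for $C'\subset C$. In particular, a sum of paths is a path if and only if its support is a chain.

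\begin{Nots}
Choose a linear extension of $\Omega$. We order $\Q^\Omega$ totally, by comparing coordinates at the largest element where they differ. This order is compatible with addition.

A path $a$ of degree $N$ can be read as a decreasing step function $[0,N)\to\Omega$ that takes each value $x$ for a time $a(x)$. For two paths of the same degree, $a>a'$ means that $a$ has the larger value, in the linear extension, at the first time when they differ. Cutting $a$ at integer times gives a sequence $\pi_1,\dots,\pi_N$ of paths of degree one, which we call its \emph{slices}. A sequence arises in this way if and only if $\min\supp\pi_i\ge\max\supp\pi_{i+1}$ in $\Omega$ for all $i$.

For a dominant weight $\lambda$, let $\Omega_\lambda=W/W_\lambda$ with the Bruhat order. Give a cover $\tau<s_\beta\tau$ the bond $|\langle\tau\lambda,\beta^\vee\rangle|$. This extends to a structure of poset with bonds, whose paths of degree $N$ are the LS paths of shape $N\lambda$ (see \cite{Ch}).

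Let $w\in W$ and $\tau\in\Omega_\lambda$. If $\tau\le wW_\lambda$, then by a lemma of Deodhar \cite[Lemma~11]{LLM2} the coset $\tau$ has a greatest element below $w$, which we denote by $w\dn\tau$. Otherwise $w\dn\tau$ is undefined. For a path $a$ with support $\tau_1>\dots>\tau_p$, we set
\[
w\dn a=(\cdots(w\dn\tau_1)\cdots)\dn\tau_p.
\]
By convention, $X_u$ and $Y_j(u)$ are empty when $u$ is undefined.
\end{Nots}

Littelmann \cite{L} attaches to each $\pi\in\LS_1(\Omega_\lambda)$ a \emph{path vector} $p_\pi\in H^0(G/B,L_\lambda)$. If $a$ has slices $\pi_1,\dots,\pi_N$, we write $p_a=p_{\pi_1}\cdots p_{\pi_N}$. These are the usual standard monomials.

\begin{The}\label{SMT}
Let $\lambda$ be a dominant weight.
\begin{enumerate}
\item \textup{(\cite{L})} The $p_a$, for $a\in\LS_N(\Omega_\lambda)$, form a basis of $H^0(G/B,L_\lambda^N)$.
\item \textup{(\cite{LLM1,Ch}; see also \cite{CFL})} Let $\pi_1,\dots,\pi_N$ be any paths of degree one, with sum $a$. Then $p_{\pi_1}\cdots p_{\pi_N}$ is a linear combination of the $p_{a'}$ with $a'\ge a$. If $a$ is a path, the coefficient of $p_a$ is not zero.
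\item \textup{(\cite{LSe})} For $w\in W$ and $\pi\in\LS_1(\Omega_\lambda)$, let $\FF^{\ge\pi}$ \textup{(}resp.\ $\FF^{>\pi}$\textup{)} be the subsheaf of $L_\lambda|_{X_w}$ generated by the $p_\eta$ with $\eta\ge\pi$ \textup{(}resp.\ $\eta>\pi$\textup{)}. Then multiplication by $p_\pi$ induces an isomorphism $\OO_{X_{w\dn\pi}}\simeq\FF^{\ge\pi}/\FF^{>\pi}$.
\end{enumerate}
\end{The}

Part (3) is the sheaf-theoretic form of the Pieri-Chevalley formula of Pittie and Ram. We need it in every degree.

\begin{Cor}\label{filtration}
Define subsheaves $\FF^{\ge a}$ and $\FF^{>a}$ of $L_\lambda^N|_{X_w}$ in the same way, using the $p_a$ with $a\in\LS_N(\Omega_\lambda)$. Then multiplication by $p_a$ induces an isomorphism $\OO_{X_{w\dn a}}\simeq\FF^{\ge a}/\FF^{>a}$.
\end{Cor}

\begin{proof}
Filter $L_\lambda^N|_{X_w}$ using all the products $p_{\pi_1}\cdots p_{\pi_N}$, with the sequences $(\pi_1,\dots,\pi_N)$ ordered lexicographically. Applying Theorem~\ref{SMT}(3) $N$ times, we find that the quotient attached to such a sequence is $\OO_{X_u}$, where $u=(\cdots(w\dn\pi_1)\cdots)\dn\pi_N$. This is zero unless the $\pi_i$ are the slices of a path $a$, and then $u=w\dn a$. So the other sequences can be omitted from the filtration. The lexicographic order on sequences of slices is our order on paths.
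\end{proof}

\section{Folding a poset with bonds}\label{sec-fold}

In this section $\Omega$ is an arbitrary poset with bonds, and $\ell:\Omega\to\Z$ is a strictly increasing function. The groups $\Q^d$ are ordered lexicographically. A simplicial complex is \emph{flag} if its minimal non-faces have two elements.

\subsection{Normal forms}

A \emph{decomposition} of a path is an unordered expression of it as a sum of paths of degree one, repetitions being allowed.

\begin{Def}\label{normalform}
A \emph{normal form} on $\Omega$ consists of a flag complex $\Delta$ with vertex set $\LS_1(\Omega)$ and a \emph{cost} $c:\LS_1(\Omega)\to\Q^d$, such that
\begin{enumerate}
\item the sum of the vertices of any face is a path;
\item every path has exactly one decomposition whose terms form a face, and the total cost of this decomposition is strictly smaller than that of any other.
\end{enumerate}
\end{Def}

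\begin{Def}
Two positive integers are \emph{close} if they differ by at most $1$, or if one of them is $1$. We say that $\Omega$ is \emph{tame} if $b(x,y)$ and $b(y,z)$ are close whenever $x<y<z$.
\end{Def}

\begin{Rem}\label{tame}
(1) A chain is tame as soon as any two of its consecutive bonds are close. Indeed, the gcd of a sequence of consecutive bonds is then $1$, unless they are all equal.

(2) Any two elements of $\{1,2,3\}$ are close. Hence $\Omega_\om$ is tame for every fundamental weight $\om$ that is not large.
\end{Rem}

\begin{The}\label{normal}
Every tame poset with bonds has a normal form.
\end{The}

We argue by induction on the largest bond. Suppose that all bonds are at most $s$, with $s\ge2$. Then a chain splits into \emph{blocks}, its maximal segments in which all consecutive bonds are equal to $s$. Two elements $x\le y$ of the chain are in the same block if and only if $s$ divides $b(x,y)$.

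\begin{Lem}\label{two}
If all bonds of $\Omega$ are at most $2$, then $\Omega$ has a normal form.
\end{Lem}

\begin{proof}
The paths of degree one are the vectors $[x,y]=\frac12(e_x+e_y)$ with $x\le y$ and $b(x,y)$ even. Say that $[x,y]$ and $[x',y']$ are compatible if, after possibly exchanging them, either $x\le x'\le y'\le y$ (they are \emph{nested}), or $y<x'$ and $b(y,x')=1$. Let $\Delta$ consist of the sets of pairwise compatible paths. The union of the supports in such a set is a chain, whence condition (1). Put $c([x,y])=\ell(x)\ell(y)$.

If $a$ is a path, then $2a$ is a multiset with an even number of letters in each block of its support. The decompositions of $a$ are the ways of pairing off these letters inside each block. A decomposition gives a face if and only if any two pairs in the same block are nested. Exactly one decomposition has this property: the one that pairs the $i$th smallest letter of each block with its $i$th largest letter.

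For integers $p\le q\le t\le u$, we have
\[
(pt+qu)-(pu+qt)=(q-p)(u-t),\qquad (pq+tu)-(pu+qt)=(t-p)(u-q).
\]
Each difference is positive unless the two pairings being compared coincide. So the cost strictly drops when two non-nested pairs in a block are replaced by the nested pairing of their letters. This proves (2).
\end{proof}

\subsection{The folded poset}

We now assume that $\Omega$ is tame, with largest bond $s\ge3$.

\begin{Def}
Let $\Omega'$ be the set of triples $(x,y,z)$ in $\Omega$ such that $x\le y\le z$ and $s$ divides $b(x,z)$. We write $(x,y,z)\le(x',y',z')$ in each of the following two cases:
\begin{enumerate}
\item[(a)] $x\le x'\le y'\le y\le z\le z'$;
\item[(b)] $z<x'$, and $s$ does not divide $b(z,x')$.
\end{enumerate}
We define linear maps $\phi:\Q^{\Omega'}\to\Q^\Omega$ and $h:\Q^{\Omega'}\to\Q^2$ by their values on the basis vectors:
\begin{align*}
\phi(x,y,z)&=\tfrac1s\bigl(e_x+(s-2)e_y+e_z\bigr),\\
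h(x,y,z)&=\bigl(\ell(x)-\ell(z),\ \ \ell(x)\ell(y)+\ell(y)\ell(z)-\ell(x)\ell(z)\bigr).
\end{align*}
\end{Def}

The reversal of the middle entry in (a) is the reason for the word ``folding''. The relation $\le$ is a partial order. Indeed, (a) is a partial order, and (b) never relates a triple to itself. A relation of type (b), preceded or followed by any relation, gives a relation of type (b), because enlarging an interval replaces its bond by a divisor.

For a chain $C\subset\Omega$, let $\Omega'(C)$ be the set of elements of $\Omega'$ with entries in $C$. If $C_1<\dots<C_p$ are the blocks of $C$, then $\Omega'(C)$ is the disjoint union of the $\Omega'(C_i)$. Inside each of them the order is given by (a), and every element of $\Omega'(C_i)$ is below every element of $\Omega'(C_{i+1})$. The entries of two comparable triples are pairwise comparable, so every chain of $\Omega'$ lies in some $\Omega'(C)$.

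\begin{Lem}\label{minimum}
Let $a\in\Q_{\ge0}^\Omega$ be supported on a chain. Among the $f\in\Q_{\ge0}^{\Omega'}$ such that $\phi(f)=a$, exactly one is supported on a chain. Its value under $h$ is strictly smaller than that of any other.
\end{Lem}

\begin{proof}
Every such $f$ is supported on $\Omega'(C)$, where $C=\supp a$. The problem splits over the blocks of $C$, so we may assume that $C$ is a single block. We view nonnegative vectors as measures. Let $m$ be the mass of $a$. The three marginals $f_1,f_2,f_3$ of $f$ are measures of mass $m$ on $C$, subject only to
\[
f_1+(s-2)f_2+f_3=sa.
\]
The first coordinate of $h(f)$ is $\sum_x\ell(x)f_1(x)-\sum_z\ell(z)f_3(z)$. It is minimal exactly when $f_1$ is the lowest part of mass $m$ of the measure $sa$, and $f_3$ is its highest part of mass $m$. This is equivalent to
\begin{equation}\label{separated}
\max\supp f_1\le\min\supp f_2,\qquad\max\supp f_2\le\min\supp f_3,
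\end{equation}
and it determines the three marginals.

By (a), the support of $f$ is a chain if and only if (\ref{separated}) holds and the vectors $(\ell(x),-\ell(y),\ell(z))$, for $(x,y,z)\in\supp f$, are totally ordered componentwise. Given the marginals, exactly one $f$ has the latter property. It is obtained by reading $f_1$ and $f_3$ in increasing order, and $f_2$ in decreasing order, at the same speed. By the rearrangement inequality, this $f$ minimizes each of the three terms in the second coordinate of $h$. For any other $f$ with these marginals, two of the functions $\ell(x),-\ell(y),\ell(z)$ vary in strictly opposite directions between two points of the support. The corresponding term is then not minimal.
\end{proof}

\begin{Prop}\label{fold}
The poset $\Omega'$ has bonds, all smaller than $s$, for which it is tame and for which $\phi$ induces a bijection $\LS_N(\Omega')\to\LS_N(\Omega)$ for every $N$.
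\end{Prop}

\begin{proof}
Let $C$ be a chain of $\Omega$. Then $\phi$ maps $\Omega'(C)$ into $\Lambda_C$. For $u<u'$ in $\Omega'(C)$, define $b'(u,u')$ to be the largest integer $d$ such that $\phi(u')-\phi(u)\in d\Lambda_C$. Since $\Lambda_C\cap\Q^{C'}=\Lambda_{C'}$ for subchains, this does not depend on $C$. We compute these integers along a maximal chain $D$ of $\Omega'(C)$.

\emph{One block.} Suppose that $C=\{c_0<\dots<c_n\}$ is a single block, and put $\delta_i=(e_{c_i}-e_{c_{i-1}})/s$. These vectors form a basis of the degree zero part $\Lambda_C^0$ of $\Lambda_C$. The elements $(x_j,y_j,z_j)$, $0\le j\le q$, of $D$ satisfy
\[
x_0\le\dots\le x_q\le y_q\le\dots\le y_0\le z_0\le\dots\le z_q.
\]
Since nothing can be added at either end of $D$, we have
\[
x_0=c_0,\qquad y_0=z_0,\qquad x_q=y_q,\qquad z_q=c_n.
\]
Since nothing can be inserted, two consecutive triples differ in one entry, which moves by one step of $C$. It follows that $q=n$ and that each step $c_{i-1}<c_i$ is used exactly once. When it is used, $\phi$ changes by $\delta_i$ if the moving entry is $x$ or $z$, and by $-(s-2)\delta_i$ if it is $y$. So the consecutive bonds of $D$ are equal to $1$ or $s-2$. The consecutive differences of $\phi$, divided by these bonds, form a basis of $\Lambda_C^0$.

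Moreover, the first and last elements of $D$ satisfy
\begin{equation}\label{ends}
\begin{aligned}
\phi(\min D)&=e_{c_0}+(s-1)\,\frac{e_{y_0}-e_{c_0}}{s}\ \in\ e_{\min C}+(s-1)\Lambda_C^0,\\
\phi(\max D)&=e_{c_n}-(s-1)\,\frac{e_{c_n}-e_{y_n}}{s}\ \in\ e_{\max C}+(s-1)\Lambda_C^0.
\end{aligned}
\end{equation}

\emph{Several blocks.} In general, $D$ is the union of maximal chains $D_i$ of the $\Omega'(C_i)$. Put $m_i=b(\max C_i,\min C_{i+1})$, so that $m_i<s$. A basis of $\Lambda_C^0$ is obtained from bases of the $\Lambda_{C_i}^0$ by adding the vectors
\[
\gamma_i=\frac{e_{\min C_{i+1}}-e_{\max C_i}}{m_i}.
\]
Compare them with the vectors
\[
\gamma_i'=\frac{\phi(\min D_{i+1})-\phi(\max D_i)}{m_i}.
\]
If $C_i$ and $C_{i+1}$ are both singletons, then $\gamma_i'=\gamma_i$. Otherwise $m_i$ is adjacent to a bond equal to $s$, so tameness forces $m_i\in\{1,s-1\}$. Then (\ref{ends}) gives
\[
\gamma_i'-\gamma_i\in\Lambda_{C_i}^0+\Lambda_{C_{i+1}}^0.
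\]
Hence we may replace the $\gamma_i$ by the $\gamma_i'$ in our basis, and $b'(\max D_i,\min D_{i+1})=m_i$.

We have shown that the consecutive differences of $\phi$ along $D$, divided by their bonds $b'$, form a basis of $\Lambda_C^0$. Therefore, for any $u<u'$ in $D$, the integer $b'(u,u')$ is the gcd of the consecutive bonds between $u$ and $u'$. Every chain of $\Omega'$ lies in some such $D$, so $(\Omega',b')$ is a poset with bonds, and these are smaller than $s$. Since $\phi(\min D)$ is an element of degree one of $\Lambda_C$, we also see that $\phi$ restricts to an isomorphism $\Q^D\to\Q^C$ taking $\Lambda_D$ onto $\Lambda_C$.

\emph{Tameness.} For two consecutive bonds of $D$, there are three possibilities. If both lie inside some $D_i$, they belong to $\{1,s-2\}$. If exactly one does, it belongs to $\{1,s-2\}$ and the other belongs to $\{1,s-1\}$. If neither does, they are $m_{i-1}$ and $m_i$ with $C_i$ a singleton, so they are consecutive bonds of $C$. In each case they are close, and Remark~\ref{tame}(1) applies.

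\emph{The bijection.} The map $\phi$ preserves degrees and sends paths to paths. Conversely, let $a$ be a path of $\Omega$ with support $C$. By Lemma~\ref{minimum}, it has a unique nonnegative preimage $a'$ supported on a chain. Extend this chain to a maximal chain $D$ of $\Omega'(C)$. Since $a\in\Lambda_C$, we have $a'\in\Lambda_D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{normal}]
By Lemma~\ref{two}, we may assume that the largest bond is at least $3$. By Proposition~\ref{fold} and induction, $\Omega'$ has a normal form $(\Delta',c')$. Denote the inverse of $\phi$ on paths by $a\mapsto a'$. Let $\Delta$ be the image of $\Delta'$ under $\phi$, and put
\[
c(\pi)=\bigl(h(\pi'),c'(\pi')\bigr).
\]
Condition (1) of Definition~\ref{normalform} is clear.

Let $a=\pi_1+\dots+\pi_N$ be a decomposition of a path. Then $\sum\pi_i'$ is a nonnegative preimage of $a$. By Lemma~\ref{minimum}, we have $\sum h(\pi_i')\ge h(a')$, with equality if and only if $\sum\pi_i'=a'$. This equality holds when the $\pi_i$ form a face, because $\sum\pi_i'$ is then a path. Thus both the decompositions of $a$ that give a face, and those of least cost, come from decompositions of $a'$. Condition (2) for $a$ now follows from condition (2) for $a'$.
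\end{proof}

\begin{Ex}
For the adjoint representation of $G_2$, the poset $\Omega$ is a chain $0<1<\dots<5$ with consecutive bonds $1,3,2,3,1$. Its blocks are $\{0\}$, $\{1,2\}$, $\{3,4\}$ and $\{5\}$. The two middle blocks are folded into
\[
111<112>122<222\qquad\text{and}\qquad 333<334>344<444,
\]
with all bonds equal to $1$. The only larger bonds of $\Omega'$ are equal to $2$, and join $112$ and $222$ to $333$ and $344$. Lemma~\ref{two} adds the four midpoints and cuts each of the nine maximal chains in two. We obtain a flag complex with $14$ vertices and $18$ facets. These numbers are the dimension of the representation and the degree of the adjoint variety.
\end{Ex}

\begin{Cor}\label{lecture}
If $s_i$ and $s_{i+1}$ are close for every $i$, then the lecture hall simplex $P_s$ has a regular unimodular flag triangulation.
\end{Cor}

\begin{proof}
Let $\Omega$ be the chain $0<\dots<n$ with consecutive bonds $s_1,\dots,s_n$, which is tame. The coordinates $x_i=s_i\bigl(a(0)+\dots+a(i-1)\bigr)$ identify $\LS_N(\Omega)$ with $NP_s\cap\Z^n$. In particular, each such point is a sum of $N$ lattice points of $P_s$. Take a normal form $(\Delta,c)$, and a monomial order that compares degrees first and total costs next. By Definition~\ref{normalform}(2), the initial ideal of the toric ideal of $P_s$ is the Stanley-Reisner ideal of $\Delta$. So $\Delta$ is a regular unimodular triangulation \cite[Chapter~8]{St}.
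\end{proof}

\section{Admissible tableaux}\label{sec-adm}

In this section the dominant weights $\lambda_j$ are arbitrary. Writing each of them as a sum of fundamental weights, we get
\[
L=\proj_{j_1}^*L_{\omega_1}\otimes\dots\otimes\proj_{j_M}^*L_{\omega_M},\qquad j_1\le\dots\le j_M,
\]
where $\omega_1,\dots,\omega_M$ is a list of fundamental weights, with repetitions. We put $\Omega_t=\Omega_{\omega_t}$, and order $\Q^{\Omega_1}\times\dots\times\Q^{\Omega_M}$ lexicographically.

\begin{Defs}
A \emph{tableau of degree $N$} is a sequence $A=(a_1,\dots,a_M)$ with $a_t\in\LS_N(\Omega_t)$. It defines a section
\[
p_A=\proj_{j_1}^*p_{a_1}\cdots\proj_{j_M}^*p_{a_M}\in H^0(Y_\bi^v,L^N).
\]
Start from $w=e$. For $j=1,\dots,r$, first replace $w$ by $w*s_{i_j}$, then replace it by $w\dn a_t$ for each $t$ such that $j_t=j$, in increasing order of $t$. The tableau $A$ is \emph{admissible} if all these operations are defined and the final element satisfies $w\ge v$.
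\end{Defs}

This procedure is modelled on the optimal liftings of \cite[Section~4]{Ba}.

\begin{Lem}\label{hereditary}
Let $A$ and $A'$ be tableaux, of possibly different degrees, such that $\supp a_t'\subset\supp a_t$ for all $t$. If $A$ is admissible, then so is $A'$.
\end{Lem}

\begin{proof}
The procedure for $A'$ is obtained from that for $A$ by omitting some operations $w\mapsto w\dn\tau$. We always have $w\dn\tau\le w$. If $w\le w'$, then $w*s_i\le w'*s_i$. If in addition $w\dn\tau$ is defined, then so is $w'\dn\tau$, and $w\dn\tau\le w'\dn\tau$. Hence, at every stage, the element computed for $A'$ is defined and is at least the one computed for $A$.
\end{proof}

\begin{The}\label{basis}
For every $N\ge0$,
\begin{enumerate}
\item $H^i(Y_\bi^v,L^N)=0$ for $i>0$;
\item the $p_A$, with $A$ admissible of degree $N$, form a basis of $H^0(Y_\bi^v,L^N)$;
\item if $A$ is not admissible, then $p_A$ is a linear combination of the $p_{A'}$ with $A'$ admissible and $A'>A$.
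\end{enumerate}
\end{The}

\begin{proof}
Let $0\le j\le r$ and $1\le t\le M+1$, with $j\le j_t$ if $t\le M$. On $Y_j$, consider the line bundle
\[
L_t=\bigotimes_{u\ge t}\proj_{j_u}^*L_{\omega_u}^N.
\]
We prove the three statements for $L_t$ on $Y_j(w)$, for every $w\in W$. Here tableaux are sequences $(a_t,\dots,a_M)$, and admissibility refers to the remaining part of the procedure, started at $w$. The theorem is the case $j=0$, $t=1$, $w=e$. We use descending induction on $j+t$.

\emph{Case 1: $j=r$ and $t=M+1$.} The bundle is trivial and $Y_r(w)=X_w^v$. The only tableau is the empty one, and it is admissible if and only if $v\le w$. The statements reduce to the second fact recalled in Section~\ref{sec-geom}.

\emph{Case 2: $j<r$, and $j_u>j$ for all $u\ge t$.} The bundle and the sections $p_A$ are pulled back from $Y_{j+1}(w*s_{i_{j+1}})$. We conclude by Proposition~\ref{transversal}(2), the projection formula and the induction hypothesis.

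\emph{Case 3: $t\le M$ and $j_t=j$.} Consider the filtration of $L_{\omega_t}^N|_{X_w}$ in Corollary~\ref{filtration}. Its quotients are structure sheaves of Schubert varieties, or zero. By Proposition~\ref{transversal}(1), it remains a filtration after pull-back by $\proj_j$. Tensoring with $L_{t+1}$, we obtain a filtration of $L_t|_{Y_j(w)}$ with quotients
\[
L_{t+1}|_{Y_j(w\dn a)},\qquad a\in\LS_N(\Omega_t).
\]
By induction these have no higher cohomology. This gives (1), and shows that the quotients of the induced filtration on global sections are the spaces $H^0(Y_j(w\dn a),L_{t+1})$.

If $A=(a,A^+)$, then $p_A$ lies in the step of index $a$, and its image in the corresponding quotient is $p_{A^+}$. Moreover, $A$ is admissible starting at $w$ if and only if $w\dn a$ is defined and $A^+$ is admissible starting at $w\dn a$. By the induction hypothesis, the admissible $p_A$ with first entry at least $a$ therefore form a basis of the step of index $a$. This gives (2).

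Finally, suppose that $A=(a,A^+)$ is not admissible. Either the quotient of index $a$ is zero, or $p_{A^+}$ is a combination in that quotient of larger admissible sections. So, up to a combination of admissible $p_{A'}$ with $A'>A$ and first entry $a$, the section $p_A$ lies in a step of index greater than $a$. This gives (3).
\end{proof}

\section{The squarefree initial ideal}\label{sec-init}

Assume that no $\omega_t$ is large. By Remark~\ref{tame}(2) and Theorem~\ref{normal}, each $\Omega_t$ has a normal form $(\Delta_t,c_t)$. Recall that $\LS_1(\Omega_t)$ is totally ordered.

\begin{Def}\label{complex}
The vertices of $\Delta$ are the admissible tableaux $T=(\pi_1,\dots,\pi_M)$ of degree one. A nonempty set of vertices is a face if
\begin{enumerate}
\item[(i)] for each $t$, their $t$th entries form a face of $\Delta_t$;
\item[(ii)] they are totally ordered componentwise;
\item[(iii)] their sum, which is a tableau by (i), is admissible.
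\end{enumerate}
\end{Def}

By Lemma~\ref{hereditary}, $\Delta$ is a simplicial complex. Let $S=k[x_T]$ be the polynomial ring on its vertices, and consider the homomorphism
\[
\psi:S\to\bigoplus_{N\ge0}H^0(Y_\bi^v,L^N),\qquad x_T\mapsto p_T.
\]
The \emph{content} of a monomial $x_{T_1}\cdots x_{T_N}$ is the vector $T_1+\dots+T_N$ of $\prod_t\Q^{\Omega_t}$. We speak of a \emph{face monomial} when $\{T_1,\dots,T_N\}$ is a face.

\begin{Lem}\label{bijection}
The content is a bijection from the face monomials of degree $N$ to the admissible tableaux of degree $N$.
\end{Lem}

\begin{proof}
Repeating a factor does not change supports, so the content of a face monomial is admissible. Conversely, let $A=(a_1,\dots,a_M)$ be admissible. Each $a_t$ has a unique decomposition whose terms form a face of $\Delta_t$. List these terms in increasing order, and let $T_i$ consist of the $i$th terms of the $M$ lists. This is the only way to satisfy (i) and (ii) with content $A$. By Lemma~\ref{hereditary}, each $T_i$ is admissible and (iii) holds.
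\end{proof}

We write $x^A$ for the face monomial of content $A$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $m$ be any monomial of $S$, of content $A$. Expand each of the $M$ factors of $\psi(m)$ by Theorem~\ref{SMT}(2), then remove the non-admissible terms by Theorem~\ref{basis}(3). We obtain
\begin{equation}\label{triangular}
\psi(m)=\sum_{A'\ge A,\ A'\ \text{admissible}}c_{A'}\,p_{A'},
\end{equation}
where $c_A\neq0$ if $A$ is itself an admissible tableau. Taking $m=x^A$, we see that the $\psi(x^A)$ are related to the basis $(p_A)$ by an invertible triangular matrix. So they form a basis, and $\psi$ is surjective. This proves (1). It also allows us to rewrite (\ref{triangular}) as
\begin{equation}\label{straighten}
m-\sum_{A'\ge A,\ A'\ \text{admissible}}d_{A'}\,x^{A'}\in\ker\psi,
\end{equation}
where all the terms have the same degree.

To prove (2), choose strictly increasing functions $n_t:\LS_1(\Omega_t)\to\Z$. Give the variable $x_T$, where $T=(\pi_1,\dots,\pi_M)$, the weight
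\[
\Bigl(1,\ -T,\ c_1(\pi_1),\ \dots,\ c_M(\pi_M),\ -\sum_{t<u}n_t(\pi_t)\,n_u(\pi_u)\Bigr).
\]
Order monomials by comparing their total weights lexicographically, and break ties by any monomial order. Since degrees are compared first, this is a monomial order.

Suppose that $m$ is not a face monomial. We claim that it is the leading term of (\ref{straighten}). If $A'>A$, then $x^{A'}<m$ because of the entry $-T$. It remains to compare $m$ with $x^A$ when $A$ is an admissible tableau. In that case $m$ fails (i) or (ii).
\begin{itemize}
\item Suppose that it fails (i). By Definition~\ref{normalform}(2), each total cost $c_t$ is at least as large for $m$ as for $x^A$, and one of them is strictly larger.
\item Suppose that it satisfies (i) but fails (ii). For every $t$, the monomials $m$ and $x^A$ have the same multiset of $t$th entries, so their costs agree. By the rearrangement inequality, the last entry of the weight is strictly larger for $m$.
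\end{itemize}
In both cases $x^A<m$, which proves the claim. The initial ideal of $\ker\psi$ thus contains the Stanley-Reisner ideal of $\Delta$. By (1), the two ideals have the same Hilbert function, so they are equal.

The statement on Richardson varieties follows from Remark~\ref{richardson}. Finally, suppose that $P$ is maximal. Then $\omega_1=\dots=\omega_M$, all the $j_t$ are equal to $r$, and $\bi$ is a reduced word for an element $w$ that is maximal in its coset. For $\tau\le wW_P$, the element $w\dn\tau$ is the maximal element of the coset $\tau$. Hence $A$ is admissible if and only if
\[
wW_P\ge\supp a_1\ge\dots\ge\supp a_M\ge vW_P,
\]
where an inequality between sets is required of all their elements. For a sum of tableaux, this condition can be tested on pairs of terms. So can (ii), and so can (i) because the $\Delta_t$ are flag. Therefore $\Delta$ is flag, and its Stanley-Reisner ideal is quadratic.
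\end{proof}

\begin{Cor}
Under the hypothesis of Theorem~\ref{main}, the image of $Y_\bi^v$ in $\PP(H^0(Y_\bi^v,L)^*)$ degenerates flatly, under a one-parameter group of diagonal matrices, to the reduced union of the coordinate subspaces indexed by the facets of $\Delta$.
\end{Cor}

\begin{proof}
The ideal of the image is $\ker\psi$, and any initial ideal is the flat limit of the ideal under such a one-parameter group.
\end{proof}

\begin{Rem}
When $M=1$ and no admissibility condition is imposed, the argument uses only the basis and straightening properties (1) and (2) of Theorem~\ref{SMT}. Hence every LS algebra over a tame poset with bonds has a squarefree quadratic initial ideal.
\end{Rem}

\begin{Rem}\label{limits}
The hypothesis of Theorem~\ref{main} serves only to provide normal forms. The theorem would hold without restriction if the six posets $\Omega_\om$, with $\om$ large, had one. I do not know whether they do.

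The method of Section~\ref{sec-fold} meets an obstacle as soon as the bonds $2$, $3$ and $4$ occur together. It cuts an edge $[0,s]$ of bond $s$, lying between bonds $m$ and $m'$, so that each piece has an endpoint congruent to $0$ modulo $m$ and an endpoint congruent to $s$ modulo $m'$. For the bonds $3,4,3$, the only nontrivial way to do this is to cut at $1$ and $3$. For the bonds $2,4,3$ this choice fails, since the piece $[1,3]$ has no even endpoint. An edge shared by two such chains therefore needs a different construction.
\end{Rem}

\end{document}
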